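# Coding Theorems for Distributed Lossy Source Coding with Reordered Samples: The Berger–Tung Region Is Exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a distributed lossy source coding system, $K$ encoders separately compress correlated sources, and a decoder must meet given distortion constraints. The achievable rate region is unknown even for $K=2$, and the classical Berger–Tung (BT) inner bound is known to be loose. In this paper, we study an asynchronous version in which every sample has its own delay, so that samples may reach an encoder out of order. The order is unknown to the encoders and known to the decoder. We prove that if the maximum delay is sublinear in the blocklength and tends to infinity, however slowly, then the achievable rate region is exactly the BT region. This holds for every discrete memoryless source, any number of encoders and any finite set of distortion measures. The converse also shows that, in the usual synchronous system, encoders drawn independently from permutation-invariant ensembles cannot improve on the BT region.

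**Index Terms.** Achievable rate region, asynchronous, Berger–Tung region, distributed lossy source coding, structured codes.

## I. Introduction

Distributed lossy source coding is the rate-distortion counterpart of Slepian–Wolf (SW) coding [1]. Its standard inner bound, due to Berger [2] and Tung [3], comes from quantizing each source separately and binning the results. The BT bound is tight in several special cases:

- two sources, one of which is reproduced losslessly [4];
- two Gaussian sources under squared error [5];
- two sources under logarithmic loss [6];
- two sources with full support at small distortions [7].

It is not tight in general. Körner and Marton [8] improved on it with a common linear code, and Wagner, Kelly and Altuğ [9] did so with a common quantizer. Multi-letter schemes give further gains [10], [11]. General outer bounds such as [12] relax the conditional independence of the BT auxiliary variables.

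These improvements all use the fact that the $i$th input of one encoder and the $i$th input of another were sampled at the same time. This can fail for two reasons. (i) Samples may pass through parallel buffers or a packet network before they are compressed, while the timing log goes only to the decoder. (ii) The sources may be records on the same individuals, stored in different orders, with the linking table held only by the party that merges them.

Earlier work on asynchronous source coding gives each source a single delay. Willems [13] showed that delays known only to the decoder do not change the SW region. Matsuta and Uyematsu [14], whose paper is our starting point, determined the SW region when the delay is unknown to all terminals and may grow with the blocklength. They also treated delayed side information [15], [16]. For the general lossy problem, a single sublinear delay known to the decoder costs nothing (Proposition 1), so that model is as hard as the synchronous one.

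In this paper, we let the delay vary from sample to sample, under two assumptions. (i) Each encoder receives its samples in an unknown order, in which no sample moves by more than $J_n$ places. (ii) The decoder knows the order, as it knows the delays in [13]. Assumption (ii) differs from [14]. It only strengthens the converse, but our direct part needs it.

We show that the achievable rate region of this system is exactly the BT region whenever $J_n\to\infty$ and $J_n/n\to0$. To our knowledge, this is the first operational characterization of the BT region that holds for all discrete memoryless sources and distortion measures. It also gives the exact limit of independently drawn codes in the synchronous system. The closest earlier results on that question are that random binning fails for the modulo-two sum [17] and that single-letter ensembles lose correlation between encoder outputs [10].

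The converse is the difficult part. We regard the order as a set of *links*, each joining the input positions that hold the samples of one time. We remove the links in small batches. In place of a link, each of its ends is told the posterior distributions of the other ends, computed without that link. These posteriors turn out to be the BT auxiliary variables. An entropy balance shows that the replacement loses almost nothing, and the rate bounds can be read off once no links remain.

Several ideas come from statistical physics. Posteriors with a link removed are those of the cavity method. Revealing a few random symbols to remove correlations is the pinning technique [18], [19]. Steering an interpolation by the current posteriors is due to Barbier and Macris [20]. Controlling a second derivative at a penalized maximizer follows Mourrat [21]. Those works concern specific random models, whereas our encoders are arbitrary functions, and we use none of their results.

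Section II defines the system, and Section III states the region. Sections IV and V prove the converse and direct parts. Section VI applies the converse to code ensembles and to cooperating encoders, and Section VII concludes.

## II. Preliminaries

Let $[n]=\{1,\dots,n\}$, $\mathcal K=[K]$ and $\mathcal K_0=\mathcal K\cup\{0\}$. We write $a_i^j=(a_i,\dots,a_j)$ and $a^j=a_1^j$. For a vector indexed by encoders, $a_S$ is the subvector on $S$, and $a_{-k}$ omits component $k$. Logarithms are to base 2, and $h_{\rm b}$ is the binary entropy function. Inequalities between vectors, and sums of a vector and a scalar, are componentwise.

Besides type counting and Pinsker's inequality [22], we use two published results.

**Fact 1** ([23, Lemma 2]). If two probability mass functions (PMFs) of $(Y,Z)$ are within total variation distance $\epsilon\le1$, their values of $H(Y|Z)$ differ by at most $2\epsilon\log|\mathcal Y|+(1+\epsilon)h_{\rm b}(\epsilon/(1+\epsilon))$.

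**Fact 2** ([24]). If $g$ is a function of independent variables, and changing the $i$th one changes $g$ by at most $c_i$, then $\Pr\{g>\mathbb Eg+\delta\}\le e^{-2\delta^2/\sum_i c_i^2}$.

The source consists of independent copies $(X_{0,t},\dots,X_{K,t})$, $t\in[n]$, of $X=(X_0,\dots,X_K)$. Here $X$ has an arbitrary PMF $P$ on a finite set $\mathcal X=\prod_k\mathcal X_k$. The component $X_0$ is not observed. Distortion is measured by $\mathbf d:\mathcal X_0\times\mathcal Z\to[0,1]^\nu$, where $\mathcal Z$ is finite. Since $X_0$ may contain copies of the other components, this covers reproduction of the sources, the CEO problem and function computation.

An *order* is a tuple $\pi=(\pi_1,\dots,\pi_K)$ of permutations of $[n]$. Encoder $k$ receives
$$\xi_k=(X_{k,\pi_k(1)},\dots,X_{k,\pi_k(n)})$$
and sends $M_k=f_n^{(k)}(\xi_k)\in\mathcal M_n^{(k)}$. The mapping $f_n^{(k)}$ does not depend on $\pi$. Its rate is $R_n^{(k)}=\frac1n\log|\mathcal M_n^{(k)}|$, and $\mathbf R_n$ is the vector of rates. The decoder outputs $Z^n=\varphi_n(M_1,\dots,M_K,\pi)$, with distortion
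$$\mathbf D_n(\pi)=\frac1n\sum_{t=1}^n\mathbb E\,\mathbf d(X_{0,t},Z_t).$$
Let $\Pi_n(J)$ be the set of orders with $|\pi_k(i)-i|\le J$ for all $k$ and $i$.

**Definition 1 (Achievability).** A pair $(\mathbf R,\mathbf D)$ is *achievable* for a delay bound $\mathbf J=\{J_n\}$ if some sequence of codes satisfies
$$\limsup_{n\to\infty}\mathbf R_n\le\mathbf R,\qquad \limsup_{n\to\infty}\max_{\pi\in\Pi_n(J_n)}\mathbf D_n(\pi)\le\mathbf D .$$

**Definition 2 (Achievable rate region).** $\mathcal R_{\mathbf J}$ is the set of achievable pairs. When $J_n=0$ for all $n$, it is the synchronous region $\mathcal R_{\rm sync}$.

**Definition 3 (BT region).** $\mathcal R_{\rm BT}$ is the closure of the set of $(\mathbf R,\mathbf D)$ for which there are a function $\psi$ and finite random variables $Q,U_1,\dots,U_K$ with joint PMF
$$P_Q(q)\,P(x)\prod_{k\in\mathcal K}P_{U_k|X_kQ}(u_k|x_k,q)\tag{1}$$
such that
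$$\sum_{k\in S}R_k\ge I(X_S;U_S|U_{\mathcal K\setminus S},Q)\quad\forall S\subseteq\mathcal K,\qquad \mathbf D\ge\mathbb E\,\mathbf d(X_0,\psi(Q,U_{\mathcal K})).\tag{2}$$

**Remark 1.** The region $\mathcal R_{\rm BT}$ is convex. A randomized $\psi$ does not enlarge it, because the randomness can be included in $Q$. Under (1),
$$I(X_S;U_S|U_{\mathcal K\setminus S},Q)=H(U_S|U_{\mathcal K\setminus S},Q)-\sum_{k\in S}H(U_k|X_k,Q).\tag{3}$$

## III. Achievable Rate Region

The next theorem is our main result.

**Theorem 1.** If $J_n\to\infty$, then $\mathcal R_{\mathbf J}\subseteq\mathcal R_{\rm BT}$. If $J_n/n\to0$, then $\mathcal R_{\rm BT}\subseteq\mathcal R_{\mathbf J}$. When both conditions hold,
$$\mathcal R_{\mathbf J}=\mathcal R_{\rm BT}.$$

The proof is given in Sections IV and V. The following elementary observation shows that the loss comes from reordering, and not from delay as such.

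**Proposition 1.** Suppose instead that encoder $k$ receives $X_{k,1+\Delta_k},\dots,X_{k,n+\Delta_k}$, where $|\Delta_k|\le J_n=o(n)$ and only the decoder knows $\Delta_k$. Then every point of $\mathcal R_{\rm sync}$ remains achievable.

*Proof.* Take a synchronous code of length $j$, and let $n'=\lfloor n/j\rfloor$. Each encoder writes its input row by row into a $j\times n'$ array and encodes every column. For $J_n<i\le n'-J_n$, column $i-\Delta_k$ of encoder $k$ covers the times $i,i+n',\dots,i+(j-1)n'$, whatever $k$ is. The synchronous decoder applies to these columns, and only $o(n)$ times are left over. ∎

**Corollary 1.** Let $(X_1,X_2)$ be binary with full support, let $X_0=X_1\oplus X_2$, and use Hamming distortion. If $J_n\to\infty$ and $J_n/n\to0$, then $(R_1,R_2,0)$ is achievable if and only if $(R_1,R_2)$ lies in the SW region.

*Proof.* The choice $U_k=X_k$ gives the *if* part. Conversely, under (1), the posterior $\mu$ of $(X_1,X_2)$ given $(Q,U_1,U_2)$ has the form $P(x_1,x_2)a(x_1)a'(x_2)$. Hence $\mu_{00}\mu_{11}$ and $\mu_{01}\mu_{10}$ are within a constant factor of each other. If one of the sets $\{00,11\}$ and $\{01,10\}$ has posterior mass $\epsilon$, the less likely member of the other therefore has mass $O(\epsilon)$.

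So an error probability $\epsilon$ for the sum gives an error probability $O(\epsilon)$ for the pair. The mutual information in (2) is at least $H(X_S|X_{\mathcal K\setminus S})-H(X_1,X_2|Q,U_1,U_2)$, and Fano's inequality completes the proof. ∎

For the doubly symmetric binary source with crossover probability $\alpha$, the least sum rate is thus $1+h_{\rm b}(\alpha)$ under reordering. Under a single delay it stays at the Körner–Marton value $2h_{\rm b}(\alpha)$.

## IV. Converse Part

The converse follows from a bound that is uniform in the blocklength.

**Theorem 2.** For every $\varepsilon>0$ there is an integer $m$, depending only on $\varepsilon$, $K$ and $|\mathcal X|$, with the following property. Partition $[n]$ into *windows* of at least $m$ elements each. Let $\pi_1,\dots,\pi_K$ be independent of each other and of the source, and uniform over the permutations that preserve every window. Then every code satisfies
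$$(\mathbf R_n+\varepsilon,\ \mathbb E\,\mathbf D_n(\pi)+\varepsilon)\in\mathcal R_{\rm BT}.$$

Let $h=1+\log|\mathcal X|$. Fix a small $\eta<1/(3h)$ such that $1/\eta$ is an integer, and put
$$\beta=\eta^3,\qquad\kappa=\eta^6,\qquad N=\eta^{-7},\qquad p=\eta^9,\qquad L=\eta^{-15}.$$
Constants in $O(\cdot)$ depend only on $K$ and $|\mathcal X|$. In this section and the appendices, $o(n)$ denotes a quantity bounded in absolute value by $n\epsilon(m)$, where $\epsilon(m)\to0$ as $m\to\infty$ and the function $\epsilon$ depends only on $\eta$, $K$ and $|\mathcal X|$. We write $o(1)$ for $o(n)/n$. We fix $\eta$ first and then take $m$ large.

### A. Sites, links and pins

Add a dummy encoder $0$, for which $\pi_0$ is the identity, $\xi_0=(X_{0,t})_{t\in[n]}$, and $M_0$ is constant. From now on, $k$ ranges over $\mathcal K_0$, $S^c=\mathcal K_0\setminus S$, $\xi=(\xi_k)_k$ and $M=(M_k)_k$.

A *site* $v=(k,i)$ is the $i$th input position of encoder $k$, and its *value* $\xi_v$ is the symbol there. The *link* of time $t$ is the set of the $K+1$ sites $(k,\pi_k^{-1}(t))$. Knowing all links is the same as knowing $\pi$.

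Give each link an independent *class*, equal to $0$ with probability $\beta$ and to each of $1,\dots,L$ with probability $(1-\beta)/L$. Let $\sigma_\ell$ be the set of links of class $\ell$ and $A_\ell$ the set of their sites. Put
$$Y_\ell=(A_\ell,\xi_{A_\ell}),\qquad\mathbf A=(A_0,\dots,A_L),\qquad\sigma=(\sigma_0,\dots,\sigma_L).$$
The links of one class in one window form a *group*. The probability of $(\xi,\sigma)$ is proportional to a product with one factor per link, which gives the following property.

**(P)** Let $F$ be the union of a fixed selection of the sets $A_\ell$. Given $F$, the values, classes and links on $F$ are independent of those off $F$. They are distributed as i.i.d. pairs (value vector, class), assigned to the sites of $F$ by independent uniform bijections, one for each window and encoder.

In each of $4N/\eta$ *rounds*, every site is *pinned* with probability $p$, independently of everything else. Let $c$ record which sites are pinned in which rounds. Let $W_r$ consist of the sites pinned in round $r$ and their values, so that $W^r$ covers the first $r$ rounds. If a random variable $\Omega$ determines a set $F$ of sites, put
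$$s_F(\Omega)=\mathbb E\sum_{v\in F}\log\frac1{P(\xi_v|\Omega)},\qquad s(\Omega)=\sum_vH(\xi_v|\Omega)\le hn .$$

Each site of class $\ell\ge1$ will receive a *label*, from an alphabet whose size depends only on $\eta$, $K$ and $|\mathcal X|$. A link then has a vector $X$ of values and a vector $U$ of labels. For a function $y$ of $(X,U)$, define
$$\mathsf H_\ell(y)=\mathbb E\sum_wj_w\hat H_w(y).$$
Here $j_w$ is the size of the class-$\ell$ group in window $w$, and $\hat H_w$ is entropy under the joint type of $(X,U)$ in that group.

The corresponding conditional entropies and mutual informations $\mathsf I_\ell$ obey all Shannon inequalities. By concavity, $\mathsf H_\ell(X_k)\le n_1H(X_k)$, where $n_1=(1-\beta)n/L$. For $y=(y_k)_k$, put
$$\mathsf T_\ell(y)=\sum_k\mathsf H_\ell(y_k)-\mathsf H_\ell(y),\qquad C_\ell=K\,\mathbb E\sum_w\log j_w!\,.$$

The next two lemmas are proved in Appendix A.

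**Lemma 1.** The list $\tau$ of the joint types of all groups of nonzero class has entropy $o(n)$. Moreover, for functions $y,z$ of $(X,U)$:

(a) Take as *items* either the links of class $\ell$ or the class-$\ell$ sites of one encoder, and attach to each item the $y$ and $z$ of its link. If $\Omega$ determines the items and their $z$, then the list of their $y$ has entropy at most $\mathsf H_\ell(y|z)+o(n)$ given $\Omega$.

(b) Let $y=(y_k)_k$. If $\Omega$ determines $A_\ell$ and, at each class-$\ell$ site of each encoder $k$, the $y_k$ of its link, then $H(\sigma_\ell|\Omega)\le C_\ell-\mathsf T_\ell(y)+o(n)$. Also, $H(\sigma_\ell|Y_\ell)\ge C_\ell-\mathsf T_\ell(X)-o(n)$.

(c) Given a set $F$ as in (P), the law of the pairs (value, class) on $F$ has conditional relative entropy $o(n)$ with respect to the product of its one-site marginals.

**Lemma 2.** Let $\Omega$ determine a set $F$ of sites, let $A\subseteq F$ be random, and put $Y=(A,\xi_A)$. Suppose that, given $(\xi,\Omega)$, the law of $A$ has conditional relative entropy $o(n)$ with respect to independent sampling from $F$ with probability $a$. Then $I(\xi;A|\Omega)=o(n)$ and
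$$a\,s_F(\Omega,Y)-o(n)\le I(\xi;Y|\Omega)\le a\,s_F(\Omega)+o(n).$$
Also, $\mathbb E\sum_{v\in A}g_v=a\,\mathbb E\sum_{v\in F}g_v+o(n)$ for functions $g_v$ of $(\xi,\Omega)$ bounded in terms of $\eta$, $K$ and $|\mathcal X|$.

By convexity of relative entropy, the hypothesis of Lemma 2 persists when $\Omega$ is replaced by a function of $(\xi,\Omega)$ that still determines $F$.

### B. Replacing links by labels

The function $\hat s(r)=s(M,\sigma,W^r)$ is nonincreasing and lies in $[0,hn]$. Hence there is a round $b$ with
$$\hat s(b)-\hat s(b+4N)\le\eta hn.\tag{4}$$
Put $r^*=b+2N$ and $\mathcal I=\{b+1,\dots,b+N\}$.

We now construct variables $\gamma_1,\dots,\gamma_L$, where $\gamma_\ell$ replaces $\sigma_\ell$. Define
$$\Lambda_\ell=(\gamma^\ell,\sigma_{\ell+1}^L),\qquad\Lambda_\ell^-=(\gamma^{\ell-1},\sigma_{\ell+1}^L).$$
Each $\gamma_j$ will include $A_j$. Thus $\Lambda_\ell^-$ determines the set $F_\ell=A_0\cup A_\ell$, but it does not list which of these sites have class $\ell$. Class $0$ is never replaced. Its purpose is to make $A_\ell$ a small random sample of $F_\ell$.

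For $S\subseteq\mathcal K_0$, put
$$E_\ell^S(r)=H(\xi|M_{S^c},\Lambda_\ell,W^r),\qquad\Omega_\ell^{S,r}=(M_{S^c},\Lambda_\ell^-,W^r).$$
We omit the superscript of $E_\ell^S$ when $S=\emptyset$. Once $\Lambda_\ell$ is constructed ($0\le\ell\le L$), let $r_{\ell+1}$ be an integer attaining
$$\Psi_\ell=\max_{|r-r^*|\le N}\Big[E_\ell(r)-\tfrac12\kappa pn(r-r^*)^2\Big].\tag{5}$$
This integer depends on the code and the source PMF, and is not random.

Step $\ell$ is as follows. For $v\in F_\ell$, $S\subseteq\mathcal K_0$ and $r\le r_\ell$, round each entry of the posterior PMF of $\xi_v$ given $\Omega_\ell^{S,r}$ up to a positive multiple of $\kappa$. Call the resulting vector $u_v^{S,r}$. The label $u_v$ is the list of these vectors over all $S$ and $r\le r_\ell$, so it is determined by $\Omega_\ell^{\emptyset,r_\ell}$.

The variable $\gamma_\ell$ consists of $A_\ell$ and, for each site in $A_\ell$, the labels of the other $K$ sites of its link. Thus a site of encoder $k$ is shown $U_{-k}$, but not the positions of its partners.

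The next lemma says that the labels behave like outputs of independent memoryless test channels. Put $\Theta_\ell=(\xi,\mathbf A,c,\sigma_{\ell+1}^L)$. The proof is given in Appendix B.

**Lemma 3.** For $1\le\ell\le L$, the following hold.

(a) For every $k$, $\ \mathsf I_\ell(U_k;U_{-k}|X_k)\le\sum_j\mathsf H_\ell(U_j|X_j)-\mathsf H_\ell(U|X)=o(n)$.

(b) If $\Omega$ determines $Y_\ell$ and is determined by $(\Theta_\ell,\gamma^{\ell-1})$, then
$$H(\sigma_\ell|\Omega)=C_\ell-\mathsf T_\ell(X)+o(n),\qquad H(\gamma_\ell|\Omega)=\sum_k\mathsf H_\ell(U_{-k}|X_k)+o(n).$$

(c) $I(\gamma^\ell;\Theta_\ell|Y^\ell)=o(n)$.

The set pinned in round $r+1$ is independent of $(\xi,\mathbf A,\sigma_{\ell+1}^L,W^r)$. By Lemma 3(c), $\gamma^\ell$ adds only $o(n)$ bits of information about it. Hence, for every $\Omega$ determined by these variables and $\gamma^\ell$, Lemma 2 gives
$$p\,s(\Omega,W_{r+1})-o(n)\le I(\xi;W_{r+1}|\Omega)\le p\,s(\Omega)+o(n).\tag{6}$$
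The same holds whenever that set is independent of $(\xi,\Omega)$. In particular, one round lowers $E_\ell^S$ by at most $phn+o(n)$.

Write $\nabla^2E(r)=E(r-1)-2E(r)+E(r+1)$. Comparing the maximizer in (5) with $r^*$, and then with its two neighbors, gives for large $m$
$$|r_{\ell+1}-r^*|\le3h/\kappa<N,\qquad\nabla^2E_\ell(r_{\ell+1})\le\kappa pn.\tag{7}$$
Since second differences telescope and $1/N\le\kappa$, we also have
$$\frac1N\sum_{r\in\mathcal I}\nabla^2E_\ell^S(r)\le\kappa phn+o(n).\tag{8}$$

### C. The entropy balance

Let $\bar E_\ell^S$ be the average of $E_\ell^S(r)$ over $r\in\mathcal I$. Put $\eta_\emptyset=\eta^3$, and $\eta_S=\eta$ for $S\ne\emptyset$. Define
$$\phi_\ell=\sum_k\mathsf H_\ell(X_k|U)-\mathsf H_\ell(X|U),\qquad\mathsf G_\ell^S=\mathsf H_\ell(U_S|U_{S^c})-\sum_{k\in S}\mathsf H_\ell(U_k|U_{-k}).$$

The next lemma is the core of the proof. Step $\ell$ raises the entropy of $\xi$ by $\phi_\ell$ for the observer who computed the labels, and by no more for a less informed observer. The proof is given in Appendix C.

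**Lemma 4.** For $1\le\ell\le L$ and $S\subseteq\mathcal K_0$,
$$E_\ell(r_\ell)-E_{\ell-1}(r_\ell)\ge\phi_\ell-O(\eta^3n/L)-o(n),\tag{9}$$
$$\bar E_\ell^S-\bar E_{\ell-1}^S\le\phi_\ell-\mathsf G_\ell^S+O(\eta_Sn/L)+o(n).\tag{10}$$

From now on, $\mathsf H$, $\mathsf I$ and $\mathsf G^S$ without a subscript denote sums over $\ell=1,\dots,L$. By (5), the difference $\Psi_\ell-\Psi_{\ell-1}$ is at least the left side of (9). Also, $\Psi_0\ge E_0(r^*)$ and $\Psi_L\le E_L(r_{L+1})$. Summing over $\ell$ and eliminating $\sum_\ell\phi_\ell$ gives
$$\bar E_L^S-E_L(r_{L+1})+\mathsf G^S\le\bar E_0^S-E_0(r^*)+O(\eta_Sn)+o(n).\tag{11}$$

Put
$$\Lambda_*=(\Lambda_L,W^{r_{L+1}}),\qquad\Omega^+=(M,\sigma,W^{r^*+N},\tau).$$
The variable $\Omega^+$ determines the decoder's output, all labels and $(M,\Lambda_*)$. The pair $(M,\Lambda_*)$ contains no links, yet it predicts individual values almost as well as $\Omega^+$.

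**Lemma 5.** $s(M,\Lambda_*)\le s(\Omega^+)+O(\eta n)+o(n)$.

*Proof.* Let $\alpha$ be the average of $p(r^*-r)$ over $r\in\mathcal I$, so that $\alpha\ge Np=\eta^2$. By (6), each round up to $r_{L+1}$ lowers $E_L$ by at least $p\,s(M,\Lambda_*)-o(n)$. By (7), $p|r_{L+1}-r^*|=O(\eta^3)$. Hence
$$\bar E_L-E_L(r_{L+1})\ge\alpha\,s(M,\Lambda_*)-O(\eta^3n)-o(n).$$

Put $\hat E(r)=H(\xi|M,\sigma,W^r)$. By (P), $\sigma_0$ is independent of $(\xi,\Lambda_0,c)$ given $Y_0$. Therefore
$$0\le E_0(r)-\hat E(r)\le H(\xi_{A_0}|A_0)\le\beta hn.$$
By (6), each round after $b$ lowers $\hat E$ by at most $p\hat s(b)+o(n)$. Hence
$$\bar E_0-E_0(r^*)\le\alpha\,\hat s(b)+O(\eta^3n)+o(n).$$
Now (11) with $S=\emptyset$, divided by $\alpha$, gives $s(M,\Lambda_*)\le\hat s(b)+O(\eta n)+o(n)$.

Finally, let $r'=r^*+N+1$. The set pinned in round $r'$ is independent of $(\xi,\Omega^+)$, and $H(\tau)=o(n)$. Using (6) twice,
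$$p\,s(\Omega^+)\ge I(\xi;W_{r'}|\Omega^+)-o(n)\ge\hat E(r'-1)-\hat E(r')-o(n)\ge p\,\hat s(r')-o(n).$$
Together with (4), this proves the lemma. ∎

**Lemma 6.** For every $S\subseteq\mathcal K_0$,
$$H(\xi_S|M_{S^c},\Lambda_*)\ge\sum_{k\in S}\mathsf H(X_k|U_{-k})-O(\eta n)-o(n).$$

*Proof.* By (6), all pins together give at most $4\eta hn+o(n)$ bits of information about $\xi$. Since $M_{S^c}$ is a function of $\xi_{S^c}$, it suffices to bound
$$H(\xi_S|\xi_{S^c},\gamma^L)=H(\xi,\gamma^L|\mathbf A)-H(\xi_{S^c},\gamma^L|\mathbf A).$$
By Lemmas 1(c) and 3(b), the first term on the right is at least
$$\sum_k\big[nH(X_k)+\mathsf H(U_{-k}|X_k)\big]-o(n).$$
By Lemma 1(a), the second is at most
$$\sum_{k\notin S}\big[nH(X_k)+\mathsf H(U_{-k}|X_k)\big]+\sum_{k\in S}\mathsf H(U_{-k})+o(n).$$
Subtract, and use $nH(X_k)\ge\mathsf H(X_k)$. ∎

### D. Completion of the proof

*Proof of Theorem 2.* Let $T$ be uniform on $[n]$ and independent of everything else. The single-letter variables below are taken conditionally on the event that link $T$ has nonzero class. Let $X$ and $U$ be the values and labels of link $T$, and let $Z=Z_T$. Let $Q$ consist of the class, the window and the joint type of its group.

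Classes are independent of the source and the order. Hence $X$ has PMF $P$, and $\mathbb E\,\mathbf d(X_0,Z)=\mathbb E\,\mathbf D_n(\pi)$. Given $Q$, the pair $(X,U)$ is distributed according to the recorded type, so
$$\mathsf H(\cdot)=(1-\beta)n\,H(\cdot|Q).$$
Moreover, $(Q,U,Z)$ is a function of $(\Omega^+,T)$.

Each site contributes a nonnegative amount to $s(M,\Lambda_*)-s(\Omega^+)$, so Lemma 5 also holds for the sites of any set of encoders. Since $\Omega^+$ determines the links, we may then sum over times instead of sites. The times of class $0$ contribute at most $\beta hn$, and we obtain
$$H(\xi_S|M,\Lambda_*)\le(1-\beta)n\sum_{k\in S}H(X_k|\Omega^+,T)+O(\eta n)+o(n).\tag{12}$$

**Distortion.** Take $S=\{0\}$, for which $M_{S^c}$ is equivalent to $M$. Lemma 6 and (12) give
$$I(X_0;Z|Q,U_{\mathcal K})\le H(X_0|Q,U_{\mathcal K})-H(X_0|\Omega^+,T)\le O(\eta)+o(1).\tag{13}$$

**Rates.** Let $S\ne\emptyset$. Every $r\in\mathcal I$ is at most $r_{L+1}$, so the left side of (11) is at least $I(\xi;M_S|M_{S^c},\Lambda_*)+\mathsf G^S$. By (6), the right side is at most $H(M_S)+O(\eta n)+o(n)$. By Lemma 6 and (12),
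$$\begin{aligned}I(\xi;M_S|M_{S^c},\Lambda_*)&\ge H(\xi_S|M_{S^c},\Lambda_*)-H(\xi_S|M,\Lambda_*)\\&\ge\sum_{k\in S}\mathsf I(X_k;U_k|U_{-k})-O(\eta n)-o(n).\end{aligned}$$
Since $\mathsf I(X_k;U_k|U_{-k})\ge\mathsf H(U_k|U_{-k})-\mathsf H(U_k|X_k)$, it follows that
$$H(M_S)\ge\mathsf H(U_S|U_{S^c})-\sum_{k\in S}\mathsf H(U_k|X_k)-O(\eta n)-o(n).$$

Apply this to $S\cup\{0\}$ with $S\subseteq\mathcal K$. By Lemma 3(a), $\mathsf H(U_0|U_{\mathcal K})\ge\mathsf H(U_0|X_0)-o(n)$, so $U_0$ drops out:
$$\sum_{k\in S}R_n^{(k)}\ge H(U_S|U_{\mathcal K\setminus S},Q)-\sum_{k\in S}H(U_k|X_k,Q)-O(\eta)-o(1).\tag{14}$$
We have discarded a factor $1-\beta$. This costs only $O(\beta)$, because the entropy expression in (14) is at most $I(X;U_S|U_{\mathcal K\setminus S},Q)\le h$.

**The product form.** Let $\tilde P=P_Q\,P\prod_kP_{U_k|X_kQ}$, where undefined conditional PMFs are chosen arbitrarily. Then
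$$D(P_{QXU}\|\tilde P)=I(X;Q)+\sum_kH(U_k|X_k,Q)-H(U|X,Q).$$
By Lemma 1(a), $\mathsf H_\ell(X)\ge H(\xi_{A_\ell}|\sigma_\ell)-o(n)=n_1H(X)-o(n)$, so $I(X;Q)=o(1)$. The remaining difference is $o(1)$ by Lemma 3(a).

The label alphabets do not depend on $m$. By Pinsker's inequality and Fact 1, (14) therefore also holds under $\tilde P$, where its entropy expression equals (3). By (13) and Pinsker's inequality, the randomized estimate $P_{Z|QU_{\mathcal K}}$ has distortion at most $\mathbb E\,\mathbf D_n(\pi)+O(\sqrt\eta)+o(1)$ under $\tilde P$. Choosing $\eta$ small and then $m$ large completes the proof. ∎

*Proof of the converse part.* Suppose that $J_n\to\infty$ and $(\mathbf R,\mathbf D)\in\mathcal R_{\mathbf J}$. Fix $\varepsilon>0$, and take $m$ from Theorem 2. For large $n$, partition $[n]$ into intervals whose lengths lie between $m$ and $2m\le J_n$. Every order that preserves these intervals belongs to $\Pi_n(J_n)$. Theorem 2 then gives $(\mathbf R+2\varepsilon,\mathbf D+2\varepsilon)\in\mathcal R_{\rm BT}$. Let $\varepsilon\to0$. ∎

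## V. Direct Part and a Universal Coding Scheme

We use quantization and binning, and show that one deterministic code works for all orders at once. The quantizer is the exponential-race construction used in [25]. The removal of randomness follows Ahlswede's elimination technique [26].

*Proof of the direct part.* Let $(\mathbf R,\mathbf D)$ satisfy (2), and fix $\delta>0$. If an observed $X_k$ is constant, we can include $U_k$ in $Q$ and drop encoder $k$. We may therefore assume that $\rho=\max_{k\in\mathcal K}\max_xP_{X_k}(x)<1$.

**First part: a random code.** Let $q^n$ consist of one run of each symbol $q$, of length $nP_Q(q)+O(1)$. Put $P_k(u|\xi_k)=\prod_iP_{U_k|X_kQ}(u_i|\xi_{k,i},q_i)$.

For each $k$ and $u\in\mathcal U_k^n$, independently draw a standard exponential variable $e_k(u)$ and a uniform bin among $\lceil2^{n(R_k+4\delta)}\rceil$ bins. Encoder $k$ selects the word $u_k$ that minimizes $e_k(u)/P_k(u|\xi_k)$ and sends its bin. Given the source, the selected words are independent with PMFs $P_k(\cdot|\xi_k)$, and each minimum is standard exponential.

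Call $u$ a *candidate* for encoder $k$ if it lies in the received bin and
$$e_k(u)\le t_k=2^{-n(H(U_k|X_k,Q)-2\delta)}.$$
The decoder uses $\pi$ to put the candidates into time order. It looks for a unique tuple of candidates that is jointly typical with $q^n$, and applies $\psi$ to it. Choose the typicality tolerance so that, for each $S$, at most $2^{n(H(U_S|U_{\mathcal K\setminus S},Q)+\delta)}$ typical tuples share given components outside $S$.

In time order, the source and the selected words are independent over $t$. At all but $O(J_n)=o(n)$ times, their PMF is (1) conditioned on $Q=q_t$. By the law of large numbers, the selected words are jointly typical candidates with probability tending to one, uniformly in $\pi\in\Pi_n(J_n)$.

Now condition on the source, the selected words and their values of $e_k$. The remaining $e_k(u)$ are independent shifted exponentials, and each is at most $t_k$ with probability at most $t_k$. By (2) and (3), the expected number of typical candidate tuples that are wrong exactly on $S\neq\emptyset$ is at most
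$$2^{n(H(U_S|U_{\mathcal K\setminus S},Q)+\delta)}\prod_{k\in S}t_k2^{-n(R_k+4\delta)}\le2^{-n\delta}.$$
Thus, for large $n$, the ensemble-average distortion is at most $\mathbf D+\delta$ for every $\pi\in\Pi_n(J_n)$.

**Second part: a deterministic code.** Draw $n^2$ independent codebooks of the above kind for each encoder. Fix $\pi$ and one component of the distortion, and average over all tuples of codebook indices. Changing one codebook changes this average by at most $n^{-2}$. By Fact 2, the average exceeds its mean by more than $\delta$ with probability at most $e^{-2\delta^2n^2/K}$.

Next, assign an independent uniform codebook index to each input word of each encoder. The encoder uses the codebook assigned to its input and also sends the index. Given the codebooks, the mean distortion is the average just considered. Changing the index of one word changes the distortion by at most the probability of that word, and the squares of these probabilities sum to at most $K\rho^n$. By Fact 2, a further excess of $\delta$ has probability at most $e^{-2\delta^2\rho^{-n}/K}$.

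Both probabilities are $o((n!)^{-K})$. By the union bound, some deterministic code has distortion at most $\mathbf D+3\delta$ for all $\pi\in\Pi_n(J_n)$, at rates $\mathbf R+4\delta+o(1)$. A diagonal argument lets $\delta\to0$ and also shows that $\mathcal R_{\mathbf J}$ is closed. ∎

## VI. Code Ensembles and Cooperating Encoders

We first return to the synchronous system. For encoders $f=(f^{(k)})_{k\in\mathcal K}$ and an order $\pi$, let $f^\pi$ denote the encoders $x^n\mapsto f^{(k)}(x_{\pi_k(1)},\dots,x_{\pi_k(n)})$.

**Theorem 3.** Let $\varepsilon$, $m$ and the windows be as in Theorem 2. Consider a random synchronous code with rates $\mathbf R_n$, drawn independently of the source. Suppose that its encoders $f$ have the same joint law as $f^\pi$ for every order $\pi$ that preserves the windows. Then, for any decoder, the ensemble-average distortion $\bar{\mathbf D}$ satisfies $(\mathbf R_n+\varepsilon,\bar{\mathbf D}+\varepsilon)\in\mathcal R_{\rm BT}$.

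*Proof.* Write the decoder as $\varphi_{f,\omega}$, where $\omega$ is independent randomness. For fixed $(f,\omega)$, the encoders $f$ and the decoder $(M,\pi)\mapsto\varphi_{f^\pi,\omega}(M)$ form an asynchronous code, to which Theorem 2 applies. Since $f^\pi$ has the law of $f$, the average of its distortion over $(f,\omega,\pi)$ is $\bar{\mathbf D}$. The claim follows because $\mathcal R_{\rm BT}$ is closed and convex. ∎

The hypothesis holds whenever the encoders are drawn independently from permutation-invariant ensembles. Examples are random quantization and binning with any number of layers, independently drawn random linear codes, and arbitrary codes preceded by independent random interleavers. The windows allow time sharing.

Our second consequence is that cooperation cannot make up for ignorance of the order.

**Corollary 2.** In the setting of Theorem 2, let a single encoder of rate $R$ observe all of $\xi_1,\dots,\xi_K$, but not $\pi$. Then there are $\psi$ and a PMF (1) with
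$$R+\varepsilon\ge I(X_{\mathcal K};U_{\mathcal K}|Q),\qquad\mathbb E\,\mathbf D_n(\pi)+\varepsilon\ge\mathbb E\,\mathbf d(X_0,\psi(Q,U_{\mathcal K})).$$

*Proof.* Let $M_1$ be the message, and let the other $M_k$ be constant. The proof of Theorem 2 uses the separation of the encoders only through the fact that $M_{S^c}$ is a function of $\xi_{S^c}$. This remains true for $S=\emptyset$, $\{0\}$ and $\mathcal K_0$. These three sets give Lemma 5, the bound (13), and the bound (14) for $S=\mathcal K$. ∎

## VII. Conclusion

We have determined the achievable rate region of distributed lossy source coding when the encoders do not know the local order of their samples. It is the BT region, for every discrete memoryless source and all distortion measures. Any gain over that region therefore requires the encoders to share information about the order.

We have not determined the synchronous region. Two asynchronous cases also remain open: a decoder that does not know the order, and delays proportional to the blocklength, where time sharing may be impossible. In both cases, our converse still gives the BT region as an outer bound.

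## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We record types as count vectors. In a window of length $n_w$, their number is polynomial in $n_w+1$. Since $\sum_w\log(n_w+1)\le n\log(m+1)/m$, all lists of types have entropy $o(n)$, and all logarithmic corrections below sum to $o(n)$.

For (a), condition on the types. In a group of size $j$, at most $2^{j\hat H(y|z)}$ lists have a given joint type with a given list of $z$.

For (b), consider a group of size $j$ in which each site of encoder $k$ has a known mark $y_k$. The number of ways to link the sites so that the marks have joint type $\theta$, with marginals $\theta_k$, is
$$\frac{\prod_k\prod_{y_k}(j\theta_k(y_k))!}{\prod_y(j\theta(y))!}=(j!)^K\frac{|\mathcal T_\theta|}{\prod_k|\mathcal T_{\theta_k}|},$$
where $\mathcal T_\theta$ is the type class. Up to a logarithmic correction, its logarithm is $K\log j!-j[\sum_kH(\theta_k)-H(\theta)]$. Conditioning on the types gives the upper bound. Given $Y_\ell$ and the types of $X$, all linkings with these types are equally likely, which gives the lower bound.

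For (c), condition on $F$ and consider one window. Let $B_k$ be the sequence of pairs (value, class) on the sites of encoder $k$ in $F$. By (P), each $B_k$ is i.i.d., and the $B_k$ are independent given the joint type $\theta$ of (value vector, class) over the links. The relative entropy in question is therefore
$$\sum_kH(B_k)-H(B_0,\dots,B_K)\le(K+1)H(\theta).$$
Sum over the windows. ∎

*Proof of Lemma 2.* Mutual information is at most the conditional relative entropy to any reference law that does not depend on $\xi$. Hence $I(\xi;A|\Omega)=o(n)$.

Order the sites. Let $Y_v$ equal $\xi_v$ if $v\in A$ and an erasure otherwise, and put $\Omega_v=(\Omega,Y_{<v})$. Let $\zeta_v$ be the conditional relative entropy, given $(\xi,\Omega_v)$, between the law of $1\{v\in A\}$ and its law under independent sampling. By the chain rule, $\sum_v\zeta_v=o(n)$. By Pinsker's inequality, replacing this indicator by an independently sampled one changes the law of $(\xi,\Omega_v,Y_v)$ by at most $\sqrt{\zeta_v}$ in total variation. Jensen's inequality then gives the claim about $g_v$.

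Next, write
$$I(\xi;Y|\Omega)=\sum_v\big[H(Y_v|\Omega_v)-H(Y_v|\xi,\Omega_v)\big].$$
The bound in Fact 1 is concave in $\epsilon$, so the replacement changes this sum by $o(n)$. After the replacement, the sum equals
$$a\,\mathbb E\sum_{v\in F}\log\frac1{P(\xi_v|\Omega_v)},$$
which lies between $a\,s_F(\Omega,Y)$ and $a\,s_F(\Omega)$. ∎

## Appendix B: Proof of Lemma 3

We use induction on $\ell$, noting that (c) is trivial for $\ell=0$. We drop the subscript $\ell$ from $\mathsf H$ and $\mathsf T$. Put $\Theta=(\Theta_\ell,\gamma^{\ell-1})$, which determines the labels of step $\ell$.

By (P), $H(\sigma_\ell|\Theta_\ell)=H(\sigma_\ell|Y_\ell)$. Since $\Theta_{\ell-1}=(\Theta_\ell,\sigma_\ell)$, statement (c) for $\ell-1$ gives $I(\sigma_\ell;\gamma^{\ell-1}|\Theta_\ell)=o(n)$. Hence, by Lemma 1(b),
$$H(\sigma_\ell|\Theta)\ge C_\ell-\mathsf T(X)-o(n).\tag{15}$$
Lemma 1(b) with $y_k=X_k$ gives a matching upper bound on $H(\sigma_\ell|Y_\ell)$. This proves the first formula in (b).

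Now apply Lemma 1(b) to $\Theta$ with $y_k=(X_k,U_k)$. Comparison with (15) gives
$$\sum_k\mathsf H(U_k|X_k)-\mathsf H(U|X)=\mathsf T(y)-\mathsf T(X)\le o(n).$$
Also, $\mathsf H(U|X)\le\sum_{j\ne k}\mathsf H(U_j|X_j)+\mathsf H(U_k|X_k,U_{-k})$. These two inequalities prove (a).

Given $(\Theta,\gamma_\ell)$, each class-$\ell$ site of encoder $k$ shows $y_k=(X_k,U)$. Moreover, $\gamma_\ell$ is a function of $(\Theta,\sigma_\ell)$. By (15), Lemma 1(b) and (a),
$$\begin{aligned}H(\gamma_\ell|\Theta)&=H(\sigma_\ell|\Theta)-H(\sigma_\ell|\Theta,\gamma_\ell)\\&\ge\sum_k\mathsf H(U|X_k)-\mathsf H(U|X)-o(n)\\&\ge\sum_k\mathsf H(U_{-k}|X_k)-o(n).\end{aligned}$$
Lemma 1(a) gives a matching upper bound on $H(\gamma_\ell|Y_\ell)$. This proves the second formula in (b).

Finally, $\Theta_j$ determines $\Theta_\ell$ for $j\le\ell$. Hence, by (b),
$$I(\gamma^\ell;\Theta_\ell|Y^\ell)\le\sum_{j\le\ell}\big[H(\gamma_j|Y_j)-H(\gamma_j|\Theta_j,\gamma^{j-1})\big]=o(n).$$
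This proves (c). ∎

## Appendix C: Proof of Lemma 4

Fix $\ell$, $S$ and $1\le r\le r_\ell$. Write $\Omega=\Omega_\ell^{S,r}$, $A=A_\ell$, $F=F_\ell$ and $Y=Y_\ell$, and drop the subscript $\ell$ from $\mathsf H$, $\mathsf I$ and $\mathsf T$. For each $k$, let $V_k$ be a function of $U_k$ whose value at every site of encoder $k$ in $F$ is determined by $\Omega$. Define
$$\phi(V)=\sum_k\mathsf H(X_k|V_k,U_{-k})-\mathsf H(X|V),\qquad\delta(V)=\sum_k\mathsf H(X_k|V_k)-H(\xi_A|\Omega,A).$$
Note that $\phi(U)=\phi_\ell$.

**Step 1: the effect of one replacement.** We claim that
$$\big|E_\ell^S(r)-E_{\ell-1}^S(r)-\phi(V)\big|\le\delta(V)+o(n).\tag{16}$$
Both $\sigma_\ell$ and $\gamma_\ell$ determine $A$, so
$$E_\ell^S(r)-E_{\ell-1}^S(r)=I(\xi;\sigma_\ell|\Omega,A)-I(\xi;\gamma_\ell|\Omega,A).$$
By Lemma 3(b), we may replace $\xi$ by $\xi_A$ on the right at a cost of $o(n)$. Put
$$i_\sigma=\sum_k\mathsf H(X_k|V_k)-\mathsf H(X|V),\qquad i_\gamma=\sum_k\mathsf I(X_k;U_{-k}|V_k),$$
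so that $i_\sigma-i_\gamma=\phi(V)$.

Applying Lemma 1(a) to $H(\xi_A|\Omega,\sigma_\ell)$ and $H(\xi_A|\Omega,\gamma_\ell)$ gives
$$I(\xi_A;\sigma_\ell|\Omega,A)\ge i_\sigma-\delta(V)-o(n),\qquad I(\xi_A;\gamma_\ell|\Omega,A)\ge i_\gamma-\delta(V)-o(n).$$
Applying Lemma 1 to $H(\sigma_\ell|\Omega,A)$ and $H(\gamma_\ell|\Omega,A)$, and using Lemma 3(b), gives
$$I(\xi_A;\sigma_\ell|\Omega,A)\le\mathsf T(X)-\mathsf T(V)+o(n)\le i_\sigma+o(n),$$
$$I(\xi_A;\gamma_\ell|\Omega,A)\le\sum_k\big[\mathsf H(U_{-k}|V_k)-\mathsf H(U_{-k}|X_k)\big]+o(n)\le i_\gamma+o(n).$$
The first line uses $\mathsf H(V|X)\le\sum_k\mathsf H(V_k|X_k)$. These four bounds prove (16).

**Step 2: a bound on $\delta(V)$.** Let
$$\lambda=\frac{(1-\beta)/L}{\beta+(1-\beta)/L}\le\frac1{\beta L}.$$
We claim that, if $V$ includes the $(S,r)$ component of the labels, then
$$\delta(V)\le\lambda\Big[\frac1p\nabla^2E_{\ell-1}^S(r)+O(\kappa n)\Big]+o(n).\tag{17}$$

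Condition on $(\xi,c,Y^{\ell-1},\sigma_{\ell+1}^L)$. By (P) and Lemma 1(c), the law of $A$ is then within conditional relative entropy $o(n)$ of independent sampling from $F$ with probability $\lambda$. By Lemma 3(c) for $\ell-1$, further conditioning on $\gamma^{\ell-1}$ adds only $o(n)$. So Lemma 2 applies to $A$ and to $\Omega_\ell^{S,r'}$ for every $r'$. In particular,
$$H(\xi_A|\Omega,A)=I(\xi;Y|\Omega)-I(\xi;A|\Omega)\ge\lambda\,s_F(\Omega,Y)-o(n).$$

Normalize $u_v^{S,r}$ to a PMF $\bar u_v$, and let $g_v=-\log\bar u_v(\xi_v)$. This function is bounded, and $g_v\le-\log P(\xi_v|\Omega)+O(\kappa)$. Empirical conditional entropy is at most empirical cross-entropy, so Lemma 2 gives
$$\sum_k\mathsf H(X_k|V_k)\le\mathbb E\sum_{v\in A}g_v\le\lambda\big[s_F(\Omega)+O(\kappa n)\big]+o(n).$$
Sites outside $F$ contribute a nonnegative amount to $s(\Omega)-s(\Omega,Y)$. Therefore
$$\delta(V)\le\lambda\big[s(\Omega)-s(\Omega,Y)+O(\kappa n)\big]+o(n).\tag{18}$$

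For any $r'$, put $\Omega'=\Omega_\ell^{S,r'}$. Then
$$I(\xi;Y|\Omega')\le H(\xi_A|A)+o(n)\le hn/L+o(n),$$
and $I(\xi;\sigma_\ell|\Omega',Y)=o(n)$ by Lemma 3(b). Since $E_{\ell-1}^S(r')=H(\xi|\Omega',\sigma_\ell)$, both $H(\xi|\Omega')$ and $H(\xi|\Omega',Y)$ equal $E_{\ell-1}^S(r')+O(n/L)+o(n)$. Applying (6) to rounds $r$ and $r+1$ now gives
$$p\,s(\Omega)\le E_{\ell-1}^S(r-1)-E_{\ell-1}^S(r)+O(n/L)+o(n),$$
$$p\,s(\Omega,Y)\ge E_{\ell-1}^S(r)-E_{\ell-1}^S(r+1)-O(n/L)-o(n).$$
Substituting into (18) and using $1/L=\kappa p$ proves (17).

**Step 3: encoders whose messages are withheld.** Let $k\in S$. We claim that
$$\mathsf H(X_k|V_k)\ge\mathsf H(X_k)-O(\eta n/L)-o(n).\tag{19}$$
Let $B$ be the set of class-$\ell$ sites of encoder $k$. Let $\Xi$ consist of the values off $B$ together with $(\mathbf A,c,\sigma_{\ell+1}^L)$. By (P) and Lemmas 1(c) and 3(c),
$$H(\xi_B|\Xi,\gamma^{\ell-1})\ge n_1H(X_k)-o(n)\ge\mathsf H(X_k)-o(n).$$

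Since $M_{S^c}$ does not depend on $\xi_k$, the pair $(\Omega,A)$ is determined by $\Xi$, $\gamma^{\ell-1}$ and the pinned values in $B$. A site is pinned with probability at most $4\eta$, so these values have conditional entropy at most $4\eta hn_1$. Finally, $\mathsf H(X_k|V_k)\ge H(\xi_B|\Omega,A)-o(n)$ by Lemma 1(a). This proves (19). Hence replacing $V_k$ by a constant for all $k\in S$ increases $\delta(V)$ by at most $O(\eta n/L)+o(n)$.

**Step 4: comparison of $\phi(V)$ with $\phi(U)$.** Suppose that $V_k$ is constant for $k\in S$. By definition,
$$\phi(U)-\phi(V)=\mathsf I(X;U|V)-\sum_k\mathsf I(X_k;U_k|V_k,U_{-k}).$$
We have $\mathsf H(U|X,V)\le\sum_k\mathsf H(U_k|X_k,V_k)$. Since $V_k$ is a function of $U_k$, Lemma 3(a) gives $\mathsf I(U_k;U_{-k}|X_k,V_k)=o(n)$. Therefore
$$\phi(U)-\phi(V)\ge\mathsf H(U|V)-\sum_k\mathsf H(U_k|V_k,U_{-k})-o(n).$$
By the chain rule,
$$\mathsf H(U|V)=\mathsf H(U_{S^c}|V)+\mathsf H(U_S|U_{S^c})\ge\sum_{k\notin S}\mathsf H(U_k|V_k,U_{-k})+\mathsf H(U_S|U_{S^c}).$$
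It follows that
$$\phi(V)\le\phi_\ell-\mathsf G_\ell^S+o(n).\tag{20}$$

**Step 5: conclusion.** Note that $\lambda\kappa\le\eta^3/L$. Take $S=\emptyset$, $r=r_\ell$ and $V=U$. Then (16), (17) and (7) give (9).

For (10), let $r\in\mathcal I$, so that $r\le r_\ell$. Let $V_k$ be the $(S,r)$ component of $U_k$ for $k\notin S$, and a constant for $k\in S$. Combine (16), (17), (19) and (20), noting that (19) is not needed when $S=\emptyset$. Averaging over $r\in\mathcal I$ and using (8) gives (10). ∎
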